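\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Span}{Span}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title[Reduced bases and divergent perturbation series]{On the coupling of the reduced basis method\\ with divergent perturbation series}
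\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the approximation of the ground state of $H^0+\la V$ in the span of its first $\ell+1$ Rayleigh--Schr\"odinger vectors, also called eigenvector continuation, when the perturbation series has zero radius of convergence. We prove convergence as $\ell\to\infty$, without smallness of $\la$, when $V\ge0$ and the energy coefficients satisfy a Carleman condition. This applies to the spatially cut off $\varphi^4_2$ and $\varphi^6_2$ models. For elliptic polynomial perturbations of a harmonic oscillator in any dimension, the method converges to the ground state if and only if the degree is at most six. From degree eight on, its limit is wrong at every positive coupling. We also show that for Stieltjes series the reduced energy always lies above a Pad\'e approximant, and we find the exact rates for the quartic and sextic oscillators.
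\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reduced spaces built from perturbation theory}

Let $\sum_n\la^n\Phi^n$ be the Rayleigh--Schr\"odinger series of the ground state of $H(\la)=H^0+\la V$. Instead of summing it, one can diagonalize $H(\la)$ on $\Span(\Phi^0,\dots,\Phi^\ell)$. This is the variation-perturbation method of quantum chemistry \cite{BG} and a form of the eigenvector continuation of nuclear physics \cite{Fra,Dem,Dug}. Following Garrigue and Stamm \cite{GS}, we call it RBM+PT.

For analytic families, Garrigue and Stamm computed the leading term of the error as $\la\to0$, and they conjectured from simulations that the error decays geometrically in $\ell$. Local estimates with several parameters have since been obtained in \cite{SZ,DML}. The explanations of the success of the method at larger $\la$ given in \cite{Fra,SL,Dug} rest on analytic continuation out of a disc of convergence.

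The method is mainly valued as a resummation tool, and the standard divergent series of quantum theory have no such disc. Simulations support its convergence for the quartic oscillator \cite{CTHS}. We know of no theorem telling which series with zero radius of convergence it resums.

\subsection{Divergent series}

We answer this question for elliptic polynomial oscillators, and we give a general sufficient condition. Denote by $E(\la)$ the exact ground state energy, by $E^n$ its perturbation coefficients, and by $\cE_\ell(\la)$ its RBM+PT approximation.

If $V\ge0$, Carleman's growth condition on the numbers $E^n$, which allows $|E^n|\le C^n(2n)!$, implies that $\cE_\ell(\la)\to E(\la)$ as long as the ground state stays simple and isolated (Theorem~\ref{thm:carleman}). If $H^0$ is a harmonic oscillator on $\R^d$ and $V$ is an elliptic polynomial, then for each $\la>0$,
\[
\lim_{\ell\to\infty}\cE_\ell(\la)=E(\la)\quad\Longleftrightarrow\quad\deg V\le6
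\]
(Theorem~\ref{thm:osc}). Thus, for the octic oscillator, the ground state is not in the closed span of its own perturbation vectors. In dimension one we obtain the exact rates, and we find that RBM+PT is never more accurate than the Pad\'e approximant computed from the same vectors (Proposition~\ref{prop:pade} and Theorem~\ref{thm:rates}).

The closest earlier results concern the scalar series $\sum E^n\la^n$. Loeffel, Martin, Simon and Wightman \cite{LMSW,LM,Sim70} proved that Pad\'e approximants sum it for the one-dimensional quartic and sextic oscillators. Graffi and Grecchi \cite{GG} proved that they fail for the octic one, although a generalized Borel method still works \cite{GGS}. We take from \cite{GG} the idea that analyticity in a wide sector forces a moment problem to be indeterminate. A formal relation between the variation-perturbation method and Pad\'e approximants was found by Br\"andas and Goscinski \cite{BG}. These works do not describe the closed span of the vectors $\Phi^n$, which is our subject. Our Theorems~\ref{thm:carleman} and~\ref{thm:osc} do not require the energy series to be of Stieltjes type.

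\subsection{Organization of the document}

\begin{itemize}
\item Section~\ref{sec:def} contains the setting and Section~\ref{sec:main} the results.
\item In Section~\ref{sec:bounds} we bound the perturbation vectors, and the remainders of their series, in terms of the $E^n$.
\item Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf3} contain the proofs of the three theorems.
\item Appendix~\ref{app} gives two estimates on one-dimensional resonances, needed only for the exact rates.
\end{itemize}

\section{Definitions and assumptions}\label{sec:def}

\subsection{Operators and perturbation series}\label{sub:op}

Let $H^0\ge0$ and $V\ge0$ be self-adjoint operators on a Hilbert space $\cH$. We assume that the intersection $\cQ$ of their form domains is dense, and we give it the energy norm
\[
\|f\|_e^2:=\|f\|^2+\ps{f,H^0f}+\ps{f,Vf}.
\]
For $\la\in\CC\setminus\,]-\infty,0]$, the operator $H(\la)=H^0+\la V$ is defined by its form on $\cQ$. We assume that $\ker H^0=\CC\Phi^0$ with $\|\Phi^0\|=1$, and that $H^0\ge\gamma>0$ on $\{\Phi^0\}^\perp$.

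We also assume that the perturbation series exists to all orders. This means that there are numbers $E^n$ and vectors $\Phi^n\in D(H^0)\cap D(V)$, $n\ge0$, such that
\begin{equation}\label{eq:RS}
H^0\Phi^n+V\Phi^{n-1}=\sum_{a=1}^nE^a\Phi^{n-a},\qquad\ps{\Phi^0,\Phi^n}=0\qquad(n\ge1).
\end{equation}
We set $E^0:=0$, and $\Phi^n:=0$ for $n<0$.

\subsection{Exact and reduced ground states}

Let $]0,\la_c[$ be the largest interval of this form on which $E(\la):=\inf\sigma(H(\la))$ is a simple isolated eigenvalue, and let $\phi(\la)$ be a unit eigenvector. Let $\cP_\ell$ be the orthogonal projection onto $\Span(\Phi^0,\dots,\Phi^\ell)$, and set
\[
\cE_\ell(\la):=\min\big\{\ps{u,H(\la)u}\ :\ u\in\cP_\ell\cH,\ \|u\|=1\big\}.
\]
We denote by $\psi_\ell(\la)$ a minimizer with $\ps{\phi(\la),\psi_\ell(\la)}\ge0$, and by $d_\ell(\la)$ the distance from $\phi(\la)$ to $\cP_\ell\cH$ in $\cQ$. Positive constants $c,C$ may change from line to line, and never depend on $\ell$ or $n$.

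For fixed $\la\in\,]0,\la_c[$, the form of $H(\la)-E(\la)$ has $\phi(\la)$ in its kernel and is equivalent to $\|\cdot\|_e^2$ on $\{\phi(\la)\}^\perp$. This gives the usual Rayleigh--Ritz estimates
\begin{equation}\label{eq:ritz}
c\,d_\ell(\la)^2\le c\,\|\phi(\la)-\psi_\ell(\la)\|_e^2\le\cE_\ell(\la)-E(\la)\le C\,d_\ell(\la)^2 .
\end{equation}
For the last one, use the best approximation of $\phi(\la)$ as a trial vector if $d_\ell(\la)\le1/2$, and $\Phi^0$ otherwise. Our statements on energies are therefore also statements on eigenvectors.

\subsection{Anharmonic oscillators}\label{sub:osc}

Our main example is $\cH=L^2(\R^d)$, $d\ge1$, with
\[
H^0=\sum_{j=1}^d\big(-\partial_j^2+\omega_j^2x_j^2-\omega_j\big),\qquad\omega_j>0,
\]
and $V$ a real polynomial of degree $2m\ge2$, bounded below. Adding a constant to $V$ changes neither $\cP_\ell$ nor $\cE_\ell-E$, so we take $\inf V=0$. The resolvent is compact and the ground state is positive, hence $\la_c=+\infty$. We call $V$ \emph{elliptic} if its homogeneous part $V_{2m}$ of degree $2m$ is positive on $\R^d\setminus\{0\}$.

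\section{Main results}\label{sec:main}

\subsection{Heuristics}

We will attach to each $u\in\cP_\ell\cH$ an $\cH$-valued polynomial $U$ with $U(0)=u$. If $E^{n+1}=\int(-t)^n\,d\rho(t)$ for all $n$, then
\[
\ps{u,Vu}=\int\|U(t)\|^2\,d\rho(t).
\]
The behavior of RBM+PT is thus tied to polynomial approximation in $L^2(\rho)$. When the moment problem of $\rho$ is indeterminate, limits of polynomials are entire functions, and this restricts the vectors which the method can reach.

\subsection{A convergence criterion}

\begin{theorem}[Convergence under Carleman's condition]\label{thm:carleman}
In the setting of Section~\ref{sub:op}, assume that
\begin{equation}\label{eq:mu}
|E^n|\le C\mu_1\cdots\mu_n,\qquad\text{where}\quad0<\mu_1\le\mu_2\le\cdots,\quad\mu_n\to\infty.
\end{equation}
Then for every $\la\in\,]0,\la_c[$ there are $c,C>0$ such that, for all $\ell$,
\[
\cE_\ell(\la)-E(\la)\le C\exp\Big(-c\sum_{n=1}^\ell\mu_n^{-1/2}\Big).
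\]
In particular, RBM+PT converges to the exact ground state on $]0,\la_c[$ if $\sum_n\mu_n^{-1/2}=+\infty$.
\end{theorem}

\begin{corollary}[Two-dimensional field theories]\label{cor:qft}
Let $H^0$ be the Hamiltonian of the free massive scalar field in one space dimension. Let $W=\int g(x):\!P(\varphi(x))\!:dx$, where $0\le g\in C_c^\infty(\R)$ and $P$ is a real polynomial bounded below. For every $\la>0$, the error of RBM+PT on the ground state energy of $H^0+\la W$ is $O(e^{-c\sqrt\ell})$ if $\deg P=4$, and $O(\ell^{-c})$ if $\deg P=6$, for some $c>0$.
\end{corollary}

Both results are proved in Section~\ref{sec:pf1}.

\subsection{The threshold for anharmonic oscillators}

\begin{theorem}[Convergence holds exactly up to degree six]\label{thm:osc}
Consider the oscillators of Section~\ref{sub:osc}, in any dimension.
\begin{enumerate}
\item[(i)] For every $\la>0$ there are $c,C>0$ such that $\cE_\ell(\la)-E(\la)\le Ce^{-c\sqrt\ell}$ if $m\le2$, and $\cE_\ell(\la)-E(\la)\le C\ell^{-c}$ if $m=3$.
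\item[(ii)] If $m\ge4$ and $V$ is elliptic, then
\[
\lim_{\ell\to\infty}\cE_\ell(\la)>E(\la)\qquad\text{for every }\la>0.
\]
Moreover there are $c,C>0$ such that $\cE_\ell(\la)\ge c\la$ and $E(\la)\le C\sqrt\la$ for all $\ell$ and all $\la>0$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pf2}. In case (ii), the relative error tends to infinity with $\la$, uniformly in the size of the reduced space.

\subsection{Comparison with Pad\'e approximants}

The vectors $\Phi^0,\dots,\Phi^\ell$ determine $E^1,\dots,E^{2\ell+1}$. These numbers define the Pad\'e approximant $E^{[\ell+1/\ell]}$ of the energy series, with numerator of degree at most $\ell+1$ and denominator of degree at most $\ell$.

\begin{proposition}[Pad\'e lower bound]\label{prop:pade}
In the setting of Section~\ref{sub:op}, assume that $E^{n+1}=\int(-t)^n\,d\rho(t)$ for all $n\ge0$, where $\rho$ is a positive measure on $[0,+\infty[$ with infinite support. Then $\cE_\ell(\la)\ge E^{[\ell+1/\ell]}(\la)$ for all $\ell$ and all $\la>0$.
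\end{proposition}

\begin{theorem}[Exact rates]\label{thm:rates}
Let $H(\la)=-\frac{d^2}{dx^2}+x^2-1+\la x^{2m}$ on $L^2(\R)$, with $m\in\{2,3\}$, and fix $\la>0$. Then $E(\la)\le E^{[\ell+1/\ell]}(\la)\le\cE_\ell(\la)$ and, as $\ell\to\infty$,
\[
\cE_\ell(\la)-E(\la)=
\begin{cases}
\exp\Big(-(4+o(1))\sqrt{\dfrac{2\ell}{3\la}}\,\Big)&\text{if }m=2,\\[3mm]
\ell^{-\frac1{2\sqrt\la}+o(1)}&\text{if }m=3.
\end{cases}
\]
The same formulas hold for $E^{[\ell+1/\ell]}(\la)-E(\la)$.
\end{theorem}

These two results are proved in Section~\ref{sec:pf3}.

\subsection{Remarks}

\begin{remark}[Optimality]
For the oscillators with $m\ge2$ one can take $\mu_n=Cn^{m-1}$. Theorem~\ref{thm:rates} shows that the bound of Theorem~\ref{thm:carleman} is then optimal for $m=2,3$, up to the value of $c$. In particular, the geometric decay observed in \cite{GS} for bounded perturbations does not extend to singular ones. Theorem~\ref{thm:osc} shows that Carleman's condition cannot be removed.
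\end{remark}

\begin{remark}[Stabilization does not certify accuracy]
The sequence $\cE_\ell(\la)$ is nonincreasing and bounded below, so it always converges. By Theorem~\ref{thm:osc}, its stabilization in a computation does not show that the limit is the exact energy.
\end{remark}

\begin{remark}[Cases not covered]
We only treat simple ground states. We do not decide what happens in degree at least eight for non-elliptic polynomials, or for the field theories of Corollary~\ref{cor:qft}.
\end{remark}

\section{Bounds on the Rayleigh--Schr\"odinger series}\label{sec:bounds}

\subsection{Matrix elements in the reduced space}

Given a finitely supported sequence $(c_n)_{n\ge0}$, we define
\begin{equation}\label{eq:ua}
u_a:=\sum_nc_n\Phi^{n-a}\quad(a\ge0),\qquad u:=u_0,\qquad U(t):=\sum_{a\ge0}(-t)^au_a .
\end{equation}
The first two formulas below are a form of the identities behind Wigner's $2n+1$ rule, see L\"owdin \cite{Low}.

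\begin{lemma}\label{lem:gram}
The $E^n$ are real, and
\begin{gather}
\ps{u,Vu}=\sum_{a,b\ge0}E^{a+b+1}\ps{u_a,u_b},\qquad
\ps{u,H^0u}=-\sum_{a,b\ge1}E^{a+b}\ps{u_a,u_b},\label{eq:gram}\\
H^0u_a+Vu_{a+1}=\sum_{n\ge1}E^nu_{a+n}.\label{eq:chain}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:chain} is a linear combination of the equations \eqref{eq:RS}. Consider the formal series $e(y):=\sum E^ny^n$ and $G_A:=\sum x^py^q\ps{\Phi^p,A\Phi^q}$, for $A\in\{1,H^0,V\}$. Using \eqref{eq:RS} in either factor gives
\[
G_{H^0}+yG_V=e(y)G_1,\qquad G_{H^0}+xG_V=\bar e(x)G_1,
\]
where $\bar e$ has the conjugate coefficients. Taking $x=y$ shows that $\bar e=e$. Solving the system,
\[
G_V=G_1\sum_{a,b\ge0}E^{a+b+1}x^ay^b,\qquad G_{H^0}=-G_1\sum_{a,b\ge1}E^{a+b}x^ay^b .
\]
We multiply the coefficient of $x^py^q$ by $\bar c_pc_q$ and sum over $p$ and $q$.
\end{proof}

\subsection{Growth of the coefficients}

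Under \eqref{eq:mu}, we set $\nu_j:=\mu_{2j+1}$, $N_0:=1$ and $N_n:=\nu_1\cdots\nu_n$. Since $\nu_j$ is nondecreasing, $N_aN_b\le N_{a+b}$.

\begin{lemma}[The energies control the vectors]\label{lem:growth}
Under \eqref{eq:mu}, we have $|E^n|+\|\Phi^n\|_e\le e^{o(n)}N_n$.
\end{lemma}

\begin{proof}
The sequence $M_n:=\mu_1\cdots\mu_n$ is log-convex, so
\[
\mu_1M_{a+b}\le M_{a+b+1}\le(M_{2a+1}M_{2b+1})^{1/2}\le\mu_1N_aN_b .
\]
Hence $|E^{a+b}|+|E^{a+b+1}|\le CN_aN_b$. For $n\ge1$, \eqref{eq:gram} with $u=\Phi^n$ gives
\[
\sqrt\gamma\,\|\Phi^n\|\le C\sum_{a=1}^nN_a\|\Phi^{n-a}\|,\qquad\|\Phi^n\|_e\le C\sum_{a=0}^nN_a\|\Phi^{n-a}\|.
\]
Let $s_n:=\sum_{j\le n}\|\Phi^j\|/N_j$. For $1\le a\le n-1$ we have $N_aN_{n-a}\le N_1N_{n-1}=\nu_1N_n/\nu_n$. The first inequality thus gives $s_n\le(1+C/\nu_n)s_{n-1}+C$. Since $\nu_n\to\infty$, we get $s_n=e^{o(n)}$. The second inequality gives $\|\Phi^n\|_e\le Cs_nN_n$.
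\end{proof}

\begin{lemma}[Polynomial interactions]\label{lem:fock}
Let $\cF_0\subset\cF_1\subset\cdots$ be closed subspaces which reduce $H^0$ and contain $\Phi^0$. Assume that $V$ maps $\cF_n\cap D(H^0)$ into $\cF_{n+1}$, and that $\|Vf\|\le C(n+1)^{m-1}\|(H^0+1)f\|$ on this space. Then \eqref{eq:RS} has a solution, and $|E^n|\le C^n(n!)^{m-1}$.
\end{lemma}

\begin{proof}
We solve \eqref{eq:RS} recursively, with $E^n=\ps{\Phi^0,V\Phi^{n-1}}$ and $\Phi^n\in\cF_n\cap D(H^0)$. Let $y_j:=\|(H^0+1)\Phi^j\|$, so that $y_0=1$. For $1\le j\le n$,
\[
|E^j|\le\|V\Phi^{j-1}\|\le Cn^{m-1}y_{j-1},\qquad y_j\le Cn^{m-1}\sum_{a=1}^jy_{a-1}y_{j-a}.
\]
Comparison with the Catalan numbers gives $y_j\le(4Cn^{m-1})^j$. We conclude with $n^n\le e^nn!$.
\end{proof}

\subsection{Remainders near the negative axis}

In the variable $\zeta=\la^{-1/2}$, the cut plane becomes the half-plane $\re\zeta>0$. To reach the borderline growth $(2n)!$, we need estimates along vertical lines, which sectors $|\arg\la|\le\pi-\delta$ do not contain.

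\begin{lemma}\label{lem:rem}
Assume \eqref{eq:mu} and take $\ep,\eta>0$. There are $C$ and $R\ge\eta$ such that, for $\la=\zeta^{-2}$ with $\re\zeta\ge\eta$ and $|\zeta|\ge R$, the operator $H(\la)$ has an eigenmode $(E(\la),\Phi(\la))$ with the following properties. It is holomorphic with values in $\CC\times\cQ$, it is the ground state when $\la>0$, it satisfies $\ps{\Phi^0,\Phi(\la)}=1$, and for all $n\ge0$,
\begin{equation}\label{eq:rem}
\Big\|\Phi(\la)-\sum_{j<n}\la^j\Phi^j\Big\|_e\le C(1+\ep)^nN_n|\la|^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\sigma:=\cos(\frac12\arg\la)$, so that $\sigma\ge\eta|\la|^{1/2}$. Take $|z|\le\gamma\sigma/2$, and $f\in\cQ$ orthogonal to $\Phi^0$. Multiplying by $e^{-i(\arg\la)/2}$ and taking the real part, we get
\begin{equation}\label{eq:coer}
|\ps{f,(H(\la)-z)f}|\ge\tfrac\sigma2\big(\ps{f,H^0f}+|\la|\ps{f,Vf}\big).
\end{equation}
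By the Lax--Milgram theorem, the compression of $H(\la)-z$ to $\{\Phi^0\}^\perp$ has an inverse $K(\la,z)$. It is holomorphic as a map into $\cQ$, and its norm on $\cH$ is at most $2/(\gamma\sigma)$. Let $\xi:=V\Phi^0-E^1\Phi^0$. The vector $\Phi^0-\la K(\la,z)\xi$ is an eigenvector with eigenvalue $z$ if
\[
z=\la E^1-\la^2\ps{\xi,K(\la,z)\xi}.
\]
The right side is $O(|\la|)=o(\sigma)$. For $R$ large, Rouch\'e's theorem gives a unique solution $E(\la)$ in the disc $|z|<\gamma\sigma/2$. It is holomorphic and $E(\bar\la)=\overline{E(\la)}$. We set
\begin{equation}\label{eq:Phi}
\Phi(\la):=\Phi^0-\la K(\la,E(\la))\xi .
\end{equation}
Then $\|\Phi(\la)-\Phi^0\|\le C|\la|/\sigma\le C|\la|^{1/2}$, and \eqref{eq:coer} gives $\|\Phi(\la)-\Phi^0\|_e^2\le C|\la|/\sigma^2\le C$. This proves \eqref{eq:rem} for $n=0$. For $\la>0$, the min-max principle shows that the spectrum of $H(\la)$ below $\gamma$ is at most one simple eigenvalue. So we have found the ground state.

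\emph{Remainder.} Let $\tau_j:=(1+\ep)^jN_j|\la|^j$ and $q:=(1+\ep)^{-1/2}$. Lemma~\ref{lem:growth} gives $|\la|^j(|E^j|+\|\Phi^j\|_e)\le Cq^j\tau_j$. The sequence $\tau_j$ is nonincreasing up to some index $n_0$, and nondecreasing afterwards.

Take $1\le n\le n_0$, and denote by $E_{<n}$ and $\Phi_{<n}$ the sums of the terms of order $j<n$. By \eqref{eq:RS},
\[
r:=(H(\la)-E_{<n})\Phi_{<n}=\la^nV\Phi^{n-1}-\sum_{a,b<n\le a+b}\la^{a+b}E^a\Phi^b .
\]
In this sum $\tau_a\tau_b\le\tau_a\tau_{n-a}\le\tau_n$, and we also have $|\la|\tau_{n-1}\le\tau_n/\nu_1$. So $r$ has norm at most $C\tau_n$ in the dual of $\cQ$. Next, $\|\Phi_{<n}-\Phi^0\|\le C\tau_1$, hence $|\ps{\Phi(\bar\la),\Phi_{<n}}|\ge1/2$ for $R$ large. The identity
\[
(E(\la)-E_{<n})\ps{\Phi(\bar\la),\Phi_{<n}}=\ps{\Phi(\bar\la),r}
\]
then gives $|E(\la)-E_{<n}|\le C\tau_n$. The vector $f:=\Phi_{<n}-\Phi(\la)$ is orthogonal to $\Phi^0$ and solves $(H(\la)-E(\la))f=r+(E_{<n}-E(\la))\Phi_{<n}$. By \eqref{eq:coer}, $\|f\|_e\le C|\la|^{-3/2}\tau_n$, which implies \eqref{eq:rem}.

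For $n>n_0$, we add to the estimate at order $n_0$ the quantity $\sum_{n_0\le j<n}Cq^j\tau_j\le C\tau_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:carleman} and Corollary~\ref{cor:qft}}\label{sec:pf1}

\subsection{Proof of Theorem~\ref{thm:carleman}}

We make quantitative Carleman's uniqueness argument for asymptotic series. Let $\Pi_\ell$ be the orthogonal projection of the Hilbert space $\cQ$ whose kernel is $\cP_\ell\cH$. Fix $\ep,\eta>0$, and set $F_\ell(\zeta):=\Pi_\ell\Phi(\zeta^{-2})$ and $a_j:=\sqrt{(1+\ep)\nu_j}$. Taking the best $n\le\ell$ in \eqref{eq:rem} gives
\begin{equation}\label{eq:prod}
\|F_\ell(\zeta)\|_e\le C|\zeta|^4\prod_{j=1}^\ell\min\big(1,a_j^2/|\zeta|^2\big)\qquad(\re\zeta\ge R).
\end{equation}
The function $\log\|\zeta^{-4}F_\ell(\zeta)\|_e$ is subharmonic and bounded above, so it is dominated by the Poisson integral of its boundary values. Since $|R+iy|\ge|y|$, we obtain for $x>0$
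\begin{align}
\log\frac{\|F_\ell(R+x)\|_e}{C(R+x)^4}&\le-\frac4\pi\sum_{j=1}^\ell\int_{a_j}^\infty\frac{x\log(y/a_j)}{x^2+y^2}\,dy\nonumber\\
&=-\frac4\pi\sum_{j=1}^\ell\int_0^{x/a_j}\frac{\arctan s}s\,ds.\label{eq:poisson}
\end{align}
For $x\in[1,2]$, each of the last integrals is at least $c/a_j$. Let $\Sigma_\ell:=\sum_{n\le\ell}\mu_n^{-1/2}$. By monotonicity, $\sum_{j\le\ell}a_j^{-1}\ge c\Sigma_\ell-C$. Therefore $d_\ell\le Ce^{-c\Sigma_\ell}$ on a fixed interval $I\subset\,]0,\la_c[$.

Now fix $\la\in\,]0,\la_c[$. By analytic perturbation theory for forms \cite[Chapter VII]{Kato}, a suitable choice of $\phi$ extends to a bounded holomorphic $\cQ$-valued function on a complex neighborhood of a compact interval containing $I$ and $\la$. There, $\log\|\Pi_\ell\phi\|_e$ is subharmonic and bounded above uniformly in $\ell$, and it is at most $C-c\Sigma_\ell$ on $I$. The two-constants theorem gives $d_\ell(\la)\le Ce^{-c\Sigma_\ell}$, with new constants. We conclude by \eqref{eq:ritz}.\qed

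\subsection{Proof of Corollary~\ref{cor:qft}}

Let $\deg P=2m$, and let $\cN$ be the number operator, which commutes with $H^0$ and satisfies $\cN\le CH^0$. We use the following classical facts \cite{Ros,SHK}. The operator $W$ changes the particle number by at most $2m$, and $W(\cN+1)^{-m}$ is bounded. For each $\kappa>0$, the operator $H^0+\kappa W$ is bounded below and essentially self-adjoint on $\bigcap_kD((H^0)^k)$, and the bottom of its spectrum is a simple isolated eigenvalue.

Since $W$ is not bounded below, we change the parameter. Let $V$ be the closure of $H^0+2\la W+C_0$, with $C_0$ chosen so that $V\ge0$. By essential self-adjointness, the form sum satisfies
\[
H^0+sV=(1+s)\Big(H^0+\frac{2\la s}{1+s}W\Big)+sC_0\qquad(s>0).
\]
The perturbation series of the two families are related by the invertible substitution $s\mapsto2\la s/(1+s)$, so they define the same spaces $\cP_\ell\cH$. Lemma~\ref{lem:fock} applies to $V$, with $\cF_n$ the space of states having at most $2mn$ particles. We conclude by Theorem~\ref{thm:carleman} at $s=1$, with $\mu_n=Cn^{m-1}$.\qed

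\section{Proof of Theorem~\ref{thm:osc}}\label{sec:pf2}

Let $\cF_n$ be the space of functions $p\Phi^0$, where $p$ is a polynomial of degree at most $2mn$. Writing $V$ in terms of creation and annihilation operators, we see that Lemma~\ref{lem:fock} applies. Part (i) then follows from Theorem~\ref{thm:carleman}, with $\mu_n=Cn$ or $\mu_n=Cn^2$.

From now on $V$ is elliptic. Let $\cM$ be the closure of $\bigcup_\ell\cP_\ell\cH$ in $\cQ$. To prove (ii), we first show that the $E^n$ are, up to a geometric sequence, the moments of an indeterminate weight. We use this to describe $\cM$, and to bound the growth of its elements in the complex domain. That bound is incompatible with the decay of $\phi(\la)$.

\subsection{Continuation of the energy}\label{sub:cont}

The next lemma is the complex scaling argument of \cite{Sim70,GGS}.

\begin{lemma}\label{lem:cont}
Let $m\ge2$ and $\pi<\vartheta_0<(m+1)\pi/2$. For some $r>0$, the energy $E$ extends to a bounded holomorphic function on the sector $\{0<|\la|<r,\ |\arg\la|<\vartheta_0\}$ of the Riemann surface of the logarithm. The series $\sum E^n\la^n$ is uniformly asymptotic to it there, and $\im E(\la)\ge0$ for $0\le\arg\la\le\pi$.
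\end{lemma}

\begin{proof}
Define
\[
H_\theta(\la):=-e^{2i\theta}\Delta+\sum_j(e^{-2i\theta}\omega_j^2x_j^2-\omega_j)+\la V(e^{-i\theta}x).
\]
Call $\theta\in\R$ admissible for $\la$ if the numbers $2\theta$, $-2\theta$ and $\arg\la-2m\theta$ lie in an interval of length less than $\pi$. The admissible $\theta$ form an interval. Near an admissible pair $(\la,\theta)$, ellipticity makes a constant multiple of $H_\theta(\la)$ a holomorphic family of closed sectorial forms on $\cQ$, with compact resolvent. Changing $\im\theta$ amounts to a unitary dilation. By analyticity of the eigenvalues, the spectrum is therefore the same for all admissible $\theta$. In the same way, for $|\theta|<\pi/4$, the operator $H_\theta(0)$ has the eigenvalues of $H^0$ with the same algebraic multiplicities.

Choose $\theta=(\arg\la)/(2m+2)$. It is admissible, and stays in a compact subset of $]-\pi/4,\pi/4[$. Since $\la e^{-2mi\theta}=|\la|e^{2i\theta}$, ellipticity gives, uniformly for $|\la|\le1$,
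\[
\re\ps{f,(H_\theta(\la)+C)f}\ge c\big(\|\nabla f\|^2+\|xf\|^2\big).
\]
Let $\la_k\to0$, with $\theta_k\to\theta$, and let $g_k\rightharpoonup g$ in $L^2$. The functions $(H_{\theta_k}(\la_k)+C)^{-1}g_k$ are bounded in the form domain of $H^0$, hence relatively compact in $L^2$. Passing to the limit in distributions shows that they converge to $(H_\theta(0)+C)^{-1}g$. Thus $H_\theta(\la)\to H_\theta(0)$ in the norm resolvent sense as $\la\to0$, uniformly in $\theta$.

For small $|\la|$, the operator $H_\theta(\la)$ therefore has exactly one eigenvalue $E(\la)$ in the disc $|z|<\gamma/2$, and it is simple. Freezing $\theta$ locally shows that it is holomorphic. Its Riesz projection converges in norm as $\la\to0$. Applying this projection to
\[
(H_\theta(\la)-E_{<n})\Phi_{<n}(e^{-i\theta}\,\cdot)=O(|\la|^n)
\]
gives $E(\la)-E_{<n}=O(|\la|^n)$ for each fixed $n\ge1$. Finally, $\theta=0$ is admissible when $0\le\arg\la<\pi$. Then $E(\la)$ is an eigenvalue of $H(\la)$, and $\im E(\la)\ge0$ because $V\ge0$.
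\end{proof}

For $t>1/r$ we define
\begin{equation}\label{eq:w0}
w_0(t):=\frac{E(e^{i\pi}/t)-E(e^{-i\pi}/t)}{2\pi i}=\frac1\pi\im E(e^{i\pi}/t)\ge0 .
\end{equation}
It decays faster than any power of $t$.

\subsection{An indeterminate moment problem}

In the rest of this section $m\ge4$, so we may take $\vartheta_0=9\pi/4$. Then $w_0$ is bounded and holomorphic on $\{|t|>1/r,\ |\arg t|<5\pi/4\}$. Fix $T>2/r$ and a Lipschitz function $0\le\chi\le1$, equal to $0$ for $t\le T/2$ and to $1$ for $t\ge T$. The weight $w:=\chi w_0$ is nonnegative, Lipschitz and rapidly decreasing.

Apply Cauchy's formula to $E(\la)/\la$ in the disc $|\la|<2/T$, cut along the negative axis. It shows that $E(\la)/\la-\int(1+\la t)^{-1}w(t)\,dt$ is the sum of a Cauchy integral over the circle and of $\int_{T/2}^T(1+\la t)^{-1}(w_0-w)(t)\,dt$. Hence
\begin{equation}\label{eq:mom}
E^{n+1}=\int(-t)^nw(t)\,dt+B_n,\qquad|B_n|\le CT^n .
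\end{equation}
For a polynomial $P$ with values in $\CC$ or in $\cH$, let $\|P\|_w^2:=\int\|P(t)\|^2w(t)\,dt$.

\begin{lemma}\label{lem:krein}
For every $R>0$ there is $C_R$ such that, for all polynomials $P$ and all complex $t$ with $|t|\le R$, we have $\|P(t)\|\le C_R\|P\|_w$.
\end{lemma}

\begin{proof}
\emph{The weight is not zero.} If $w_0\equiv0$, then $|E^n|\le CT^n$. By \eqref{eq:gram}, $\|\Phi^n\|\le C\sum_{a\ge1}T^a\|\Phi^{n-a}\|$, so $\|\Phi^n\|\le C^n$.

Write $\Phi^n=p_n\Phi^0$. We have $H^0(p\Phi^0)=(Dp-\Delta p)\Phi^0$, where $D:=2\sum\omega_jx_j\partial_j$ is a derivation, invertible on homogeneous polynomials of positive degree. Let $Y:=D^{-1}V_{2m}$. By \eqref{eq:RS} and induction, the part of degree $2mn$ of $p_n$ is $(-Y)^n/n!$. Choose a unit vector $e$ with $Y(e)\ne0$. Then $|\partial_e^{2mn}p_n|=(2mn)!\,|Y(e)|^n/n!$. For $\deg p\le k$ we have
\[
\|(\partial_ep)\Phi^0\|^2\le\ps{p\Phi^0,H^0p\Phi^0}\le Ck\|p\Phi^0\|^2 .
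\]
Iterating gives $\|\Phi^n\|\ge c^n\sqrt{(2mn)!}/n!$, a contradiction.

\emph{Its logarithm is integrable.} The function $f(s):=w_0((s+T^{2/5})^{5/2})$ is bounded and holomorphic for $\re s\ge0$. Divide it by a constant so that $|f|\le1$, and choose $s_0>0$ with $f(s_0)\ne0$.

Consider the half-plane slit along $[R,2R]$, with $R\ge2s_0$. Its harmonic measure at $s_0$ has density at least $c/R^2$ on the slit. Indeed, scaling reduces this to the slit $[1,2]$ and the point $s_0/R$. Harnack's inequality in the disc $|s-\frac12|<\frac12$ compares this point with $\frac12$, at the cost of a factor $s_0/R$. By subharmonicity of $\log|f|$, we deduce that $\int_R^{2R}\log|f|\ge-CR^2$.

Summing over dyadic $R$ gives $\int_1^\infty s^{-9/4}\log|f(s)|\,ds>-\infty$. Since $\log|f|$ is locally integrable, this is equivalent to
\[
\int_T^\infty t^{-3/2}\log w(t)\,dt>-\infty .
\]

\emph{Conclusion.} The even weight $\tilde w(y):=|y|\,w(T+y^2)$ has finite moments and satisfies $\int_\R(1+y^2)^{-1}\log\tilde w(y)\,dy>-\infty$. By Krein's theorem its moment problem is indeterminate. In that case, the sum of the squared moduli of its orthonormal polynomials is locally bounded on $\CC$ \cite[Chapters 1 and 2]{Akh}. Expanding $P(T+y^2)$ in these polynomials and using the Cauchy--Schwarz inequality gives the result.
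\end{proof}

Define the backward shift $ZP(t):=(P(0)-P(t))/t$, and $E(Z):=\sum_{n\ge1}E^nZ^n$. This sum is finite on each polynomial.

\begin{lemma}\label{lem:Z}
For the norm $\|\cdot\|_w$, we have $\|Z^j\|\le C_RR^{-j}$ for every $R>0$ and $j\ge0$, and $E(Z)$ is bounded.
\end{lemma}

\begin{proof}
It suffices to treat a scalar polynomial $P=\sum p_a(-t)^a$ with $\|P\|_w=1$. Lemma~\ref{lem:krein} and Cauchy's estimates give $|p_a|\le C_R(2R)^{-a}$. Hence $|Z^jP(t)|\le C_RR^{-j}$ for $0\le t\le R$. For $t>R$,
\[
|Z^jP(t)|=t^{-j}\Big|P(t)-\sum_{a<j}p_a(-t)^a\Big|\le R^{-j}\big(|P(t)|+C_R\big).
\]
This proves the first claim, and shows that $\sum_nB_nZ^{n+1}$ is bounded. By \eqref{eq:mom}, the remaining part of $E(Z)P$, evaluated at $s$, is
\[
\int\frac{P(t)-P(s)}{s-t}w(t)\,dt=\mathrm{p.v.}\!\int\frac{P(t)w(t)}{s-t}\,dt-P(s)\;\mathrm{p.v.}\!\int\frac{w(t)}{s-t}\,dt .
\]
The first term is bounded in $L^2(w)$, since the Hilbert transform is bounded on $L^2(\R)$ and $w\in L^\infty$. The last integral is a bounded function of $s$, since $w$ is Lipschitz and integrable.
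\end{proof}

\subsection{The closure of the reduced spaces}

The polynomials $U$ in \eqref{eq:ua} form a linear space. It is invariant under $Z$, which replaces $(c_n)$ by $(c_{n+1})$. Let $\cX$ be its completion for $\|\cdot\|_w$.

\begin{lemma}\label{lem:closed}
The map $J:U\mapsto U(0)$ extends to a bounded operator from $\cX$ to $\cQ$, whose range is $\cM$. Moreover,
\begin{equation}\label{eq:dom}
\|u\|_e^2\le C\ps{u,Vu}\qquad\text{for all }u\in\cM .
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{eq:mom} in \eqref{eq:gram} gives
\begin{align*}
\ps{u,Vu}&=\|U\|_w^2+\sum_{a,b\ge0}B_{a+b}\ps{u_a,u_b},\\
\ps{u,H^0u}&=\int\|U(t)-u\|^2\,\frac{w(t)}t\,dt-\sum_{a,b\ge1}B_{a+b-1}\ps{u_a,u_b}.
\end{align*}
By Lemma~\ref{lem:krein}, $\|u_a\|\le C(2T)^{-a}\|U\|_w$. Hence $J$ is bounded into $\cQ$, and therefore compact into $\cH$. The map
\[
\mathcal K:\cX\to\ell^1(\cH),\qquad\mathcal KU:=(T^aJZ^aU)_{a\ge0}=(T^au_a)_{a\ge0},
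\]
is a norm limit of compact operators, so it is compact. The first identity gives
\[
\|U\|_w^2\le\|V^{1/2}JU\|^2+C\|\mathcal KU\|^2 .
\]
By the usual compactness argument (Peetre's lemma), $V^{1/2}J$ is bounded below on the orthogonal complement of its kernel. This kernel is $\ker J$, because $V>0$ almost everywhere. So on $(\ker J)^\perp$, the quantities $\|U\|_w$, $\|JU\|_e$ and $\|V^{1/2}JU\|$ are equivalent. Thus $J$ has closed range, which must be $\cM$, and \eqref{eq:dom} holds.
\end{proof}

\subsection{Growth in the complex domain}

Write $x=(x_1,x')$, and set $g_u(x_1):=\int_{|x'|\le1}u(x_1,x')\,dx'$. If $d=1$, we set $g_u:=u$ and omit $x'$ below.

\begin{lemma}\label{lem:type}
If $u\in\cM$, then $g_u$ extends to an entire function, and for every $\delta>0$ there is $C_\delta$ such that $|g_u(z)|\le C_\delta\exp(\delta|z|^{m+1})$ on $\CC$.
\end{lemma}

\begin{proof}
Take first $u$ and $U$ as in \eqref{eq:ua}. For $0<\ep<1$, equip the scalar polynomials with the Hilbert norm
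\[
|P|_\ep^2:=\sum_{j\ge0}\ep^{-2j}\|Z^jP\|_w^2 .
\]
By Lemma~\ref{lem:Z}, $\|P\|_w\le|P|_\ep\le C_\ep\|P\|_w$. In this norm, $Z$ has norm at most $\ep$. The operator $E(Z)$ is bounded uniformly in $\ep$, since it commutes with $Z$.

We regard $U$ as an entire function of $x\in\CC^d$, with values in a finite-dimensional space of polynomials in $t$. Then \eqref{eq:chain} reads
\[
\Delta U=A(x)U,\qquad A(x):=\sum_j(\omega_j^2x_j^2-\omega_j)+V(x)Z-E(Z).
\]
Let $R\ge1$. For complex $x$ with $|x|\le4R$, the norm of $A(x)$ is at most $\kappa^2:=C(R^2+\ep R^{2m})$, where $C\ge1$ does not depend on $\ep$.

We use the classical fact that this equation is hyperbolic in an imaginary direction. For $x_1\in[-R,R]$, the function $v(y,x'):=U(x_1+iy,x')$ solves the wave equation $\partial_y^2v-\Delta_{x'}v=-Av$. For $|y|\le R$, let
\[
e(y):=\int_{|x'|\le R+1-|y|}\big(|\partial_yv|_\ep^2+|\nabla_{x'}v|_\ep^2+\kappa^2|v|_\ep^2\big)\,dx' .
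\]
The ball shrinks at unit speed, so the boundary terms in the derivative of $e$ with respect to $|y|$ are nonpositive. This derivative is thus at most $4\kappa^2\int|v|_\ep|\partial_yv|_\ep\le2\kappa e(y)$, and $e(y)\le e^{2\kappa R}e(0)$. Caccioppoli's inequality on the real ball of radius $4R$ gives
\[
\int_{-R}^Re(0)\,dx_1\le C\kappa^2\int_{\R^d}|U(x)|_\ep^2\,dx\le C_\ep\kappa^2\|U\|_w^2 .
\]
By Lemma~\ref{lem:krein} at $t=0$, we have $|u(x)|\le C|U(x)|_\ep$. Hence
\[
\int_{[-R,R]^2}|g_u(x_1+iy)|^2\,dx_1\,dy\le C_\ep Re^{2\kappa R}\|U\|_w^2 .
\]
We take $R=|z|+1$ and use the mean value property. Since $m+1>2$, we obtain
\[
|g_u(z)|\le C_\ep\exp\big(C\sqrt\ep\,|z|^{m+1}\big)\|U\|_w,
\]
with $C$ independent of $\ep$. None of the constants depends on the degree of $U$. By density, the entire extension and this bound exist for $u=JU$ with any $U\in\cX$. We conclude by Lemma~\ref{lem:closed}.
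\end{proof}

\subsection{Conclusion}

Fix $\la>0$, and assume that the positive ground state $\phi=\phi(\la)$ belongs to $\cM$. For large $|x|$ we have $\Delta\phi\ge c|x|^{2m}\phi$, so the maximum principle gives $\phi(x)\le C\exp(-c|x|^{m+1})$. Thus $g_\phi$ is positive on $\R$ and satisfies the same bound there. Let $N:=2m+3$ and
\[
G(z):=\prod_{j=1}^Ng_\phi(e^{2\pi ij/N}z).
\]
By Lemma~\ref{lem:type} with $\delta$ small, $G$ is entire of order at most $m+1$, and tends to zero along each ray $\arg z=2\pi j/N$. These rays bound sectors of opening less than $\pi/(m+1)$. By the Phragm\'en--Lindel\"of and Liouville theorems, $G\equiv0$. Then $g_\phi\equiv0$, a contradiction.

So $\phi(\la)\notin\cM$, and $\lim_\ell\cE_\ell(\la)>E(\la)$ by \eqref{eq:ritz}. The bound $\cE_\ell(\la)\ge c\la$ follows from \eqref{eq:dom}. For $\la\ge1$, a trial function of width $\la^{-1/4}$ centered at a zero of $V$ gives $E(\la)\le C\sqrt\la$. For $\la\le1$ we use $E(\la)\le\la E^1$.\qed

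\section{Proof of Proposition~\ref{prop:pade} and Theorem~\ref{thm:rates}}\label{sec:pf3}

\subsection{Proof of Proposition~\ref{prop:pade}}

For $u\in\cP_\ell\cH$, \eqref{eq:gram} gives
\[
\ps{u,H(\la)u}=\sum_{a,b=0}^\ell M_{ab}\ps{u_a,u_b},\qquad M_{ab}:=\la E^{a+b+1}-\mathbf 1_{a,b\ge1}E^{a+b}.
\]
The block $M':=(M_{ab})_{a,b\ge1}$ is the Gram matrix of the monomials $(-t)^{a-1}$ for the measure $t(1+\la t)\,d\rho$, so it is positive definite. Its Schur complement in $M$ is
\[
\la E^1-\la^2\sum_{a,b=1}^\ell E^{a+1}(M'^{-1})_{ab}E^{b+1}=E^{[\ell+1/\ell]}(\la),
\]
where the equality is Nuttall's compact formula for Pad\'e approximants \cite[Section 1.3]{BGM}. Subtracting this number from $M_{00}$ leaves a positive semidefinite matrix. Pairing that matrix with the Gram matrix of the $u_a$ gives $\ps{u,H(\la)u}\ge E^{[\ell+1/\ell]}(\la)\|u\|^2$.\qed

\subsection{Lower bounds in Theorem~\ref{thm:rates}}

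We use the theorem of Loeffel, Martin, Simon and Wightman \cite{LMSW,LM,Sim70}, see also \cite[Section 2]{Sim22}. For these oscillators, $E$ extends holomorphically to $\CC\setminus\,]-\infty,0]$, and there is a positive measure $\rho$ on $[0,+\infty[$ such that
\begin{equation}\label{eq:LM}
E(\la)=\int\frac\la{1+\la t}\,d\rho(t),\qquad E^{n+1}=\int(-t)^n\,d\rho(t).
\end{equation}
Let $S:=\int_0^1\sqrt{y^2-y^{2m}}\,dy$. Thus $S=1/3$ for $m=2$, and $S=\pi/8$ for $m=3$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:rho}
On each compact subset of $]0,+\infty[$ we have $d\rho\ge c\,dt$. For large $t$, $d\rho=\exp\big(-(2S+o(1))\,t^{1/(m-1)}\big)\,dt$.
\end{lemma}

The Schur complement above is the minimum of $\sum M_{ab}\bar p_ap_b$ over the polynomials $P=\sum_{a\le\ell}p_a(-t)^a$ with $p_0=1$. This sum equals $\int(\la|P|^2+|P-1|^2/t)\,d\rho$. Completing the square and using \eqref{eq:LM},
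\[
E^{[\ell+1/\ell]}(\la)-E(\la)=\min_P\int\frac{|1-(1+\la t)P(t)|^2}{t(1+\la t)}\,d\rho(t)\ge0 .
\]
The polynomial $1-(1+\la t)P(t)$ equals $1$ at $t=-1/\la$. Fix $\beta>S$ and $t_0>0$, and let $X:=t_0+1/\la$. We restrict the integral to $t\ge t_0$, apply Lemma~\ref{lem:rho} and translate. We obtain a polynomial $Q$ of degree at most $\ell+1$ such that
\begin{equation}\label{eq:low}
E^{[\ell+1/\ell]}(\la)-E(\la)\ge c\int_0^\infty|Q(t)|^2(1+t)e^{-2\beta t^{1/(m-1)}}dt,\qquad Q(-X)=1 .
\end{equation}

\subsubsection{The quartic case}

We expand $Q$ in the Laguerre polynomials $L_k(2\beta t)$. For $x>0$, we have $0<L_k(-x)=\sum_j\binom kjx^j/j!\le e^{2\sqrt{kx}}$. By the Cauchy--Schwarz inequality, the integral in \eqref{eq:low} is at least
\[
c\,(\ell+2)^{-1}\exp\big(-4\sqrt{2\beta X(\ell+1)}\,\big).
\]

\subsubsection{The sextic case}

Let $n:=2\ell+3$ and $x:=\sqrt X$. The integral in \eqref{eq:low} is at least $I:=\int_\R|yQ(y^2)|^2e^{-2\beta|y|}dy$. The polynomial $p(y):=I^{-1/2}yQ(y^2)$ has degree at most $n$, and satisfies
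\[
\log\big(xI^{-1/2}\big)=\log|p(ix)|\le\frac1\pi\int_\R\frac{x\log|p(y)|}{x^2+y^2}\,dy .
\]
For $|y|\le n$ we use $\log|p(y)|\le\beta|y|+|p(y)|^2e^{-2\beta|y|}$. This region contributes at most $(2\beta x/\pi)\log n+C$. Next, $\|p\|_{L^2(-n,n)}\le e^{\beta n}$, so expanding $p$ in Legendre polynomials gives $|p(y)|\le(C|y|/n)^n$ for $|y|\ge n$. That region contributes at most $C$. Hence $I\ge c\,n^{-4\beta x/\pi}$.

In both cases, letting $\beta\downarrow S$ and $t_0\downarrow0$ gives the claimed lower bound on $E^{[\ell+1/\ell]}-E$. By Proposition~\ref{prop:pade}, it also holds for $\cE_\ell-E$.

\subsection{Upper bounds in Theorem~\ref{thm:rates}}

Fix the coupling, which we now call $\la_*$, and take $\ep>0$ and $0<\eta<\la_*^{-1/2}$. By \eqref{eq:LM} and Lemma~\ref{lem:rho}, condition \eqref{eq:mu} holds with
\begin{equation}\label{eq:musharp}
\mu_j=(1+\ep)\Big(\frac{(m-1)j}{2S}\Big)^{m-1}.
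\end{equation}
Since $E$ is holomorphic in the cut plane, \eqref{eq:Phi} and the analytic Fredholm theorem extend $\Phi$ meromorphically to the cut plane. On the positive axis it equals $\phi(\la)/\ps{\Phi^0,\phi(\la)}$, which has no pole because both functions are positive. By Lemma~\ref{lem:rem}, it has finitely many poles in the region $\re\la^{-1/2}\ge\eta$. Choose a polynomial $\varpi$ which cancels them, with $\varpi(\la_*)=1$, and set
\[
F_\ell:=\varpi(\la)\,\Pi_\ell\Phi(\la).
\]
Then $d_\ell(\la_*)$ is at most the energy norm of $F_\ell$ at $\la_*$.

\subsubsection{The sextic case}

Inequality \eqref{eq:prod} now holds on the whole half-plane $\re\zeta\ge\eta$. Indeed, on compact subsets its left side is bounded above, and its right side is bounded below, uniformly in $\ell$. So \eqref{eq:poisson} holds with $R$ replaced by $\eta$. Here $a_j=(1+\ep)(2j+1)/S$. Taking $x=\la_*^{-1/2}-\eta$, we get
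\[
\log d_\ell(\la_*)\le-\Big(\frac{2Sx}{\pi(1+\ep)}+o(1)\Big)\log\ell .
\]
We let $\ep,\eta\to0$ and use \eqref{eq:ritz}, with $4S/\pi=1/2$.

\subsubsection{The quartic case}

Here \eqref{eq:poisson} does not give the best constant, and we use a contour integral instead. Take $0<\beta<\alpha<S$. By \eqref{eq:musharp}, $(1+\ep)^nN_n\le Cn!\,\alpha^{-n}$ if $\ep$ is small. We work in the variable $z=1/\la$, and define
\[
z_*:=1/\la_*,\qquad\Omega:=\{z:\re\sqrt z\le\eta\},\qquad L(z):=L_k(-2\beta z),\qquad k:=\ell-2 .
\]
The set $\Omega$ is a parabolic region around the negative axis. Outside it, $F_\ell$ is holomorphic, and $F_\ell=O(|z|^{1-\ell})$ by \eqref{eq:rem}. With the suitable orientation,
\begin{equation}\label{eq:cauchy}
L(z_*)F_\ell(z_*)=\frac1{2\pi i}\int_{\partial\Omega}\frac{L(z)F_\ell(z)}{z-z_*}\,dz .
\end{equation}

Cut $\Omega$ into the pieces $\Omega_n:=\Omega\cap\{n\le\alpha|z|\le n+1\}$, $n\ge0$. The function $F_\ell^{(n)}:=\varpi(1/z)\,\Pi_\ell\sum_{j<n}z^{-j}\Phi^j$ is holomorphic near $\Omega_n$. So the integral of $LF_\ell^{(n)}/(z-z_*)$ over $\partial\Omega_n$ vanishes. We subtract these integrals from \eqref{eq:cauchy}, for $n\le N$, and let $N\to\infty$. The outermost arc does not contribute in the limit, because $F_\ell^{(N)}=O(N^{-\ell})$ there, at fixed $\ell$.

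What remains are integrals of $F_\ell-F_\ell^{(n)}$ over $\partial\Omega\cap\Omega_n$, and of $F_\ell^{(n)}-F_\ell^{(n-1)}$ over $\Omega\cap\{\alpha|z|=n\}$. By \eqref{eq:rem}, Lemma~\ref{lem:growth} and Stirling's formula, both differences are bounded by $C(n+1)^3e^{-n}$, uniformly in $\ell$. Therefore
\begin{equation}\label{eq:sum}
L(z_*)\,d_\ell(\la_*)\le C\sum_{n\ge0}(n+1)^4e^{-n}\sup_{\Omega_n}|L| .
\end{equation}

To bound $L$, we use the generating function
\[
\sum_kL_k(-2\beta z)s^k=\frac{e^{\beta z(p-1)}}{1-s},\qquad p:=\frac{1+s}{1-s}.
\]
Let $\delta:=\eta/\sqrt k$, with $k$ so large that $\delta\le1/2$. On the circle $|s|=(1-\delta)/(1+\delta)$ we have $\re(1/p)\ge\delta$ and $|s|^{-k}\le e^{3k\delta}$. For $z\in\Omega$, maximizing over $\im\sqrt z$ gives
\[
\re(zp)\le\frac{(\re\sqrt z)^2}{\re(1/p)}\le\eta\sqrt k .
\]
By Cauchy's estimate, $|L(z)|\le C\sqrt k\,\exp(\beta|z|+4\eta\sqrt k)$ on $\Omega$. Since $\beta<\alpha$, the right side of \eqref{eq:sum} is at most $C\sqrt k\,e^{4\eta\sqrt k}$.

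By Perron's formula \cite[Theorem 8.22.3]{Sze}, $\log L_k(-x)\sim2\sqrt{kx}$ as $k\to\infty$, for each $x>0$. Hence
\[
\log d_\ell(\la_*)\le\big(-2\sqrt{2\beta/\la_*}+4\eta+o(1)\big)\sqrt\ell .
\]
We let $\beta\uparrow1/3$ and $\eta\downarrow0$, and use \eqref{eq:ritz}. By Proposition~\ref{prop:pade}, both upper bounds also hold for $E^{[\ell+1/\ell]}-E$.\qed

\appendix

\section{Proof of Lemma~\ref{lem:rho}}\label{app}

The second statement of the lemma is a logarithmic form of the Bender--Wu formula \cite{BW,HS}. We prove what we need. By Stieltjes inversion, $\rho$ is the weak boundary value $\pi^{-1}\im E(-1/t+i0)\,dt$ on $]0,+\infty[$. For large $t$ its density is therefore the function $w_0$ of \eqref{eq:w0}. Let $\theta:=\pi/(2m+2)$.

\subsection{Positivity}

It suffices to exclude a sequence $\la_k\to-s<0$ with $\im\la_k>0$ and $\im E(\la_k)\to0$. By the analytic Fredholm theorem, $E(\la)$ is an eigenvalue of $H(\la)$ on the whole cut plane. Let $\theta_k:=(\arg\la_k)/(2m+2)$. By Section~\ref{sub:cont}, $e^{-2i\theta_k}(1+E(\la_k))$ is an eigenvalue of
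\[
-\frac{d^2}{dx^2}+|\la_k|x^{2m}+e^{-4i\theta_k}x^2 .
\]
For a unit vector $f$ we have $\ps{f,x^2f}\le\ps{f,x^{2m}f}^{1/m}$, so the arguments of large eigenvalues tend to $0$. If $|E(\la_k)|\to\infty$ along a subsequence, then $\arg E(\la_k)\to2\theta$ along it, which contradicts $\im E(\la_k)\to0$.

So a subsequence of $E(\la_k)$ converges to a real eigenvalue $E_*$ of $H_\theta(se^{i\pi})$. We obtain a nonzero even or odd solution of
\[
-f''+(x^2-1-sx^{2m})f=E_*f
\]
which decays on the ray $\arg x=-\theta$. It is a multiple of a real solution, so it also decays on the ray $\arg x=\theta$. These rays bisect two adjacent Stokes sectors, and no nonzero solution decays in two adjacent Stokes sectors \cite{Sib}. This is a contradiction.

\subsection{Asymptotics}

Let $h:=t^{-1/(m-1)}$, $y:=\sqrt h\,x$ and $E:=E(e^{i\pi}/t)$, which tends to $0$ as $t\to\infty$. The corresponding eigenfunction gives an even or odd solution of
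\[
h^2f''=\big(q-h(1+E)\big)f,\qquad q(y):=y^2-y^{2m},
\]
which decays in the direction $\arg y=-\theta$. For $y_0>0$ with $y_0\ne1$, consider the path $y^2=y_0^2+re^{-2i\theta}$, $r\ge0$. On it, $1-y^{2m-2}$ is nonzero and lies in the closed upper half-plane. Hence
\[
\sqrt q\,dy=\tfrac12e^{-2i\theta}\sqrt{1-y^{2m-2}}\,dr
\]
has its argument in $[-2\theta,\pi/2-2\theta]$. This is a compact subset of $]-\pi/2,\pi/2[$, so the path is progressive, and it remains so for $q-h(1+E)$ when $h$ is small.

The Liouville--Green theorem \cite[Chapter 6, Section 11]{Olv} thus applies to the decaying solution. Normalize $f(2)=1$, and let $q_+:=\max(q,0)$. Locally uniformly for $y\in\,]0,1[\,\cup\,]1,2]$, it gives
\[
\frac{hf'(y)}{f(y)}=-\sqrt{q(y)}+O(h),\qquad h\log|f(y)|=\int_y^2\sqrt{q_+}+O(h).
\]
On intervals of length $\delta$ around $0$ and $1$, Gr\"onwall's lemma shows that $|f|+h|f'|$ varies by a factor at most $e^{C\delta/h}$. Therefore $h\log\int_0^2|f|^2\to2S$.

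Finally, we multiply the equation by $\bar f$, integrate over $[0,2]$ and take imaginary parts. Since $f(0)f'(0)=0$,
\[
\im E\int_0^2|f|^2=-\im\big(hf'(2)\big)\longrightarrow|q(2)|^{1/2}>0 .
\]
Hence $h\log w_0(t)\to-2S$.\qed

\begin{thebibliography}{99}

\bibitem{Akh} N. I. Akhiezer, \emph{The classical moment problem}, Oliver and Boyd, 1965.

\bibitem{BGM} G. A. Baker and P. Graves-Morris, \emph{Pad\'e approximants}, 2nd ed., Cambridge University Press, 1996.

\bibitem{BW} C. M. Bender and T. T. Wu, \emph{Large-order behavior of perturbation theory}, Phys. Rev. Lett. 27 (1971), 461.

\bibitem{BG} E. Br\"andas and O. Goscinski, \emph{Variation-perturbation expansions and Pad\'e approximants to the energy}, Phys. Rev. A 1 (1970), 552.

\bibitem{CTHS} M. Companys Franzke, A. Tichai, K. Hebeler and A. Schwenk, \emph{Excited states from eigenvector continuation: the anharmonic oscillator}, arXiv:2108.02824.

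\bibitem{Dem} P. Demol et al., \emph{Improved many-body expansions from eigenvector continuation}, Phys. Rev. C 101 (2020), 041302(R).

\bibitem{DML} G. Duan, C. Mo and D. Luo, \emph{Scaling theory for learning low-energy quantum subspaces}, arXiv:2609.33777.

\bibitem{Dug} T. Duguet, A. Ekstr\"om, R. J. Furnstahl, S. K\"onig and D. Lee, \emph{Eigenvector continuation and projection-based emulators}, arXiv:2310.19419.

\bibitem{Fra} D. Frame, R. He, I. Ipsen, D. Lee, D. Lee and E. Rrapaj, \emph{Eigenvector continuation with subspace learning}, Phys. Rev. Lett. 121 (2018), 032501.

\bibitem{GS} L. Garrigue and B. Stamm, \emph{On reduced basis methods for eigenvalue problems, and on its coupling with perturbation theory}, arXiv:2408.11924.

\bibitem{GG} S. Graffi and V. Grecchi, \emph{Borel summability and indeterminacy of the Stieltjes moment problem: application to the anharmonic oscillators}, J. Math. Phys. 19 (1978), 1002.

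\bibitem{GGS} S. Graffi, V. Grecchi and B. Simon, \emph{Borel summability: application to the anharmonic oscillator}, Phys. Lett. B 32 (1970), 631.

\bibitem{HS} E. Harrell and B. Simon, \emph{The mathematical theory of resonances whose widths are exponentially small}, Duke Math. J. 47 (1980), 845.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{LM} J. J. Loeffel and A. Martin, \emph{Propri\'et\'es analytiques des niveaux de l'oscillateur anharmonique et convergence des approximants de Pad\'e}, CERN report TH-1167, 1970.

\bibitem{LMSW} J. J. Loeffel, A. Martin, B. Simon and A. S. Wightman, \emph{Pad\'e approximants and the anharmonic oscillator}, Phys. Lett. B 30 (1969), 656.

\bibitem{Low} P.-O. L\"owdin, \emph{Studies in perturbation theory. IX}, J. Math. Phys. 6 (1965), 1341.

\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

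\bibitem{Ros} L. Rosen, \emph{A $\la\phi^{2n}$ field theory without cutoffs}, Comm. Math. Phys. 16 (1970), 157.

\bibitem{SL} A. Sarkar and D. Lee, \emph{Convergence of eigenvector continuation}, arXiv:2004.07651.

\bibitem{Sib} Y. Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, 1975.

\bibitem{Sim70} B. Simon, \emph{Coupling constant analyticity for the anharmonic oscillator}, Ann. Phys. 58 (1970), 76.

\bibitem{Sim22} B. Simon, \emph{Twelve tales in mathematical physics: an expanded Heineman prize lecture}, arXiv:2011.12335.

\bibitem{SHK} B. Simon and R. H{\o}egh-Krohn, \emph{Hypercontractive semigroups and two dimensional self-coupled Bose fields}, J. Funct. Anal. 9 (1972), 121.

\bibitem{SZ} B. Stamm and Z. Zeng, \emph{Model order reduction for parametric Hermitian eigenvalue problems: local high-order approximation with Taylor-reduced basis method}, arXiv:2603.14620.

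\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
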